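\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{A Short Proof of the Speed Formula for Biased Random Walk on Spanning Trees of the Ladder Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gantert and Klenke computed the speed of biased random walk on the weighted random spanning tree of the infinite ladder and determined the bias at which it vanishes. We give a short proof of their theorem. The mean times needed to cross the horizontal edges of the backbone obey a first order linear recursion. Summed over one building block of the tree, the recursion telescopes, and one expectation gives both the formula and the critical bias. No classification of traps and no averaging over the position of the origin is needed.

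As a by-product, we obtain their central limit theorem for small bias without regeneration times and without tail estimates for the time spent in a trap.
\end{abstract}

\section{Introduction and Main Results}
\subsection{Introduction}
On a random graph with dead ends, a strong bias can slow a random walk down. The effect was predicted for percolation clusters in \cite{BD}. A sharp transition from positive to zero speed was proved for Galton--Watson trees in \cite{LPP} and for percolation clusters in \cite{FH}; see \cite{BAF} for a survey. Closed formulas for the speed are rare. Betz, Meiners and Tomic \cite{BMT} have one for a homogeneous biased walk on $\Z$ with random holding times. Gantert and Klenke \cite{GK} found one for the random spanning tree of the ladder. Here the backbone changes rows at random places, so that the walk along it is not homogeneous, and these places are correlated with the traps.

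The proof in \cite{GK}, which is the only one we know of, computes the mean time for one step to the right from the origin. It first treats three types of traps and an auxiliary tree with a straight backbone. It then conditions on the shape of the size-biased block that contains the origin and on the position of the origin in it, distinguishes three cases, and sums over four parameters. Finally, a part of the sum is identified with the inverse speed on the auxiliary tree.

We compute the mean time for crossing a whole block instead. Two observations make this easy. First, the part of a block that is left after removing the horizontal backbone edges has the same total conductance whether or not the backbone changes rows. Hence one recursion, \eqref{rec} below, covers all configurations. Second, we never have to solve this recursion. Only its sum over a block is needed, and the boundary terms cancel in the mean. The trap types, the auxiliary tree, the three cases and the multiple sums all drop out.

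The other ingredients are known. The block structure of the tree is due to H\"aggstr\"om \cite{H} and Klenke \cite{K}. As in \cite{GK}, we express hitting times by conductances, and the interpretation of the constant $C$ below as a mean conductance is taken from there. Deriving the speed from an ergodic sequence of crossing times, whose means satisfy a recursion, is the classical method for random walk in a random environment on $\Z$; see \cite{S,Z}.

\subsection{Definition of the model}
\textbf{Random spanning tree.}
The ladder has vertex set $\{0,1\}\times\Z$. Its edges of \emph{index} $k\in\Z$ are the rung $z_k=\{(0,k),(1,k)\}$ and the horizontal edges\footnote{This is the labelling of \cite{K} and of the figures and computations in \cite{GK}. In the displayed definition of $h_{i,k}$ in the arXiv version of \cite{GK}, the index is shifted by one.}
\[
h_{i,k}=\{(i,k-1),(i,k)\},\qquad i=0,1.
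\]
Fix $c>0$. On the columns $-N,\ldots,N$, choose a spanning tree with probability proportional to $c^r$, where $r$ is its number of rungs. Let $\PP$ be the weak limit of these laws as $N\to\infty$, and write $\CT$ for the random tree. Put
\[
\alpha=c+1-\sqrt{c^2+2c}\in(0,1),\qquad\text{so that}\qquad c=\frac{(1-\alpha)^2}{2\alpha}.
\]

Let $\ldots<H_0\le0<H_1<\ldots$ be the indices at which a horizontal edge is missing, and let $h_{W_n,H_n}$ be the missing edge. The other edge of index $H_n$ is in $\CT$, and we call its right endpoint $o_n$. The columns $H_n,\ldots,H_{n+1}-1$ form \emph{block $n$}. It consists of two complete horizontal rails joined by a single rung $z_{V_n}$. Set
\[
F_n'=V_n-H_n,\qquad F_n=H_{n+1}-1-V_n,\qquad G_n=H_{n+1}-H_n=F'_n+F_n+1.
\]
Let $\QQ$ be the law of the tree for which $H_0=0$ and all $F_n',F_n,W_n$, $n\in\Z$, are independent, with $W_n$ uniform on $\{0,1\}$ and
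\[
\QQ[F_n'=k]=\QQ[F_n=k]=(1-\alpha)\alpha^k,\qquad k\ge0.
\]
Expectations $\E$ always refer to $\QQ$ and to any additional randomness of the walk. For example, $\E[G_0]=(1+\alpha)/(1-\alpha)$. The description of $\PP$ in \cite{H,K} (see also \cite[Section 1.2]{GK}) says:
\begin{equation}\label{palm}
\text{under $\PP$, the tree shifted by $-H_0$ has the law }\ \frac{G_0}{\E[G_0]}\,d\QQ .
\end{equation}
For completeness, we recall the reason. Lay down independent blocks as under $\QQ$, beginning in column $-N$. A given spanning tree of the columns $-N,\ldots,N$ with $r$ blocks appears with probability $2^{1-r}(1-\alpha)^{2r}\alpha^{2N+1-r}=2\alpha^{2N+1}c^r$. So the finite volume law is obtained by conditioning on a block ending in column $N$. By the renewal theorem, the probability of a given finite string of blocks at a given place converges to its $\QQ$-probability divided by $\E[G_0]$. Summing over the $G_0$ possible columns of the origin gives \eqref{palm}.

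\medskip\noindent
\textbf{Random walk on the spanning tree.}
Fix $\beta>1$ and give each edge $e\in\CT$ of index $k$ the conductance $\omega(e)=\beta^k$. Let $\omega(x)$ be the total conductance of the edges of $\CT$ at the vertex $x$. The walk $X_t=(X_t^{(1)},X_t^{(2)})$, $t=0,1,\ldots$, leaves $x$ along $e$ with probability $\omega(e)/\omega(x)$. We write $\bP_x^\CT$ for its law when $X_0=x$, and $\E^\CT$ for expectations given $\CT$. The annealed law $\bP$ is obtained by drawing $\CT$ from $\PP$ and starting the walk in column $0$. Note that a horizontal shift of the tree multiplies all conductances by a constant and thus merely shifts the walk.

\subsection{Main Results}
Define
\[
s_-=\frac{1-\alpha}{1-\alpha/\beta},\qquad
C=\frac{2\beta}{\beta-1}-\frac{1-s_-/\beta}{1-s_-^2/\beta}
=\frac{2\beta}{\beta-1}-\frac{\beta-\alpha}{\beta-\alpha^2},
\]
and, if $\beta<1/\alpha$, let $s_+=(1-\alpha)/(1-\alpha\beta)$. Our goal is the main theorem of \cite{GK}.

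\begin{theorem}[Asymptotic Speed]\label{T1}
Let $\beta>1$. There is a constant $v$ such that, for $\PP$-almost all $\CT$ and every vertex $x$, we have $X_t^{(2)}/t\to v$ almost surely under $\bP_x^\CT$. If $\beta\ge1/\alpha$, then $v=0$. If $\beta<1/\alpha$, then $v>0$ and
\begin{equation}\label{speed}
\frac1v=\frac{\beta+1}{\beta-1}+\frac{1-\alpha}{1+\alpha}
\left(\frac{\beta+3}{2(\beta-1)}+\frac{\beta(\beta+1)}{(\beta-1)^2}(s_+-s_-)+Cs_-\right).
\end{equation}
\end{theorem}

The identity behind Theorem~\ref{T1} also yields the central limit theorem for the biased walk. In \cite{GK}, that result is derived from a regeneration structure, the tail estimates of \cite{GKtail} and an argument from \cite{Bo}. We need none of the three.

\begin{theorem}[Central Limit Theorem]\label{T2}
If $1<\beta<1/\sqrt\alpha$, then under $\bP$ the variables $(X_t^{(2)}-vt)/\sqrt t$ converge in distribution to a centred normal law with variance $\varsigma^2\in(0,\infty)$.
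\end{theorem}

The invariance principle of \cite{GK} for the unbiased walk is a separate matter and is not treated here.

\subsection{Organization of the paper}
Section~\ref{S2} contains the complete proof of Theorem~\ref{T1}: we compute the time for crossing a block, prove the law of large numbers and take expectations. In Section~\ref{S3}, we deduce Theorem~\ref{T2}.

\section{Crossing Times and Proof of Theorem~\ref{T1}}\label{S2}
\subsection{The time for crossing a block}
The \emph{ray} is the unique two-sided infinite self-avoiding path in $\CT$, oriented from left to right. It contains exactly one horizontal edge $e_k$ of each index $k$. It uses the rung of block $n$ if and only if $\sigma_n:=\1_{\{W_n\ne W_{n+1}\}}$ equals $1$.

Let $e$ be an edge of the ray, leading from $x$ to $y$. An edge is \emph{behind} $e$ if it lies in the component of $x$ in $\CT\setminus\{e\}$. Let $S(e)<\infty$ be the total conductance of $e$ and the edges behind it. The walk on the subtree formed by these edges is positive recurrent, and its invariant distribution gives mass $\omega(e)/(2S(e))$ to the leaf $y$. The mean return time to $y$ is the reciprocal of this mass. Subtracting the first step, we get the standard formula
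\begin{equation}\label{kac}
\text{mean time from $x$ to $y$}\;=\;\frac{2S(e)}{\omega(e)}-1.
\end{equation}
Also, $y$ is reached almost surely from every vertex of the subtree.

Let $\tau_n$ be the time that the walk needs to get from $o_n$ to $o_{n+1}$. Define
\begin{equation}\label{MZ}
M_n=1+\sum_{j=1-F_n'}^{F_n}\beta^j=1+\frac{\beta}{\beta-1}\big(\beta^{F_n}-\beta^{-F_n'}\big),
\qquad Z_n=\beta^{-H_n}S(e_{H_n}).
\end{equation}
Thus $\beta^{V_n}M_n$ is the conductance of the rung and one rail of block $n$. The variable $Z_n$ is a function of $(F_m',F_m)_{m<n}$. Since there are at most three edges of each index, we have $0<Z_n\le3\beta/(\beta-1)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\draw[blue,line width=0.5mm] (-1,1)--(5,1);
\draw[red,dashed,line width=0.5mm] (0,0)--(4,0) (2,0)--(2,1);
\foreach \x in {0,...,4} \foreach \y in {0,1} \fill (\x,\y) circle(0.08);
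\fill (5,1) circle(0.08);
\node[above] at (0,1) {$o_0$}; \node[above] at (5,1) {$o_1$};
\node[below] at (0,-0.1) {$0$}; \node[below] at (2,-0.1) {$F'$}; \node[below] at (5,-0.1) {$G$};
\end{scope}
\begin{scope}[xshift=7.5cm]
\draw[blue,line width=0.5mm] (-1,1)--(2,1) (2,0)--(5,0);
\draw[red,dashed,line width=0.5mm] (0,0)--(2,0)--(2,1)--(4,1);
\foreach \x in {0,...,4} \foreach \y in {0,1} \fill (\x,\y) circle(0.08);
\fill (5,0) circle(0.08);
\node[above] at (0,1) {$o_0$}; \node[above] at (5,0) {$o_1$};
\node[below] at (0,-0.1) {$0$}; \node[below] at (2,-0.1) {$F'$}; \node[below] at (5,-0.1) {$G$};
\end{scope}
\end{tikzpicture}
\caption{A block with $\sigma=0$ (left) and $\sigma=1$ (right). The edges $e_0,\ldots,e_G$ are solid. In both pictures the dashed edges have total conductance $\beta^{F'}M$.}
\label{F1}
\end{figure}

\begin{lemma}\label{L1}
With $b=2\beta/(\beta-1)$, we have
\begin{align}
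\E^\CT[\tau_n]&=\frac{\beta+1}{\beta-1}\,G_n+\frac{2}{\beta-1}\big(M_n+Z_n-Z_{n+1}\big)
+\sigma_n\big(2M_n-1+2\beta^{-F_n'}Z_n\big),\label{block}\\
Z_{n+1}-b&=\beta^{-G_n}(Z_n-b)-1+\beta^{-F_n-1}.\label{Zrec}
\end{align}
\end{lemma}

\begin{proof}
By shifting, we may assume $n=0$ and $H_0=0$. We drop the subscript of $F',F,G,M,\sigma$. The path from $o_0$ to $o_1$ consists of $e_1,\ldots,e_G$ and, if $\sigma=1$, the rung. We add up \eqref{kac} over these edges.

Remove the edges $e_k$ from the block. What remains is the rung and one horizontal edge of each index $1,\ldots,G-1$ (Figure~\ref{F1}). This set has conductance $\beta^{F'}M$, and it is attached between $e_{F'}$ and $e_{F'+1}$. Hence $u_k:=\beta^{-k}S(e_k)$ satisfies
\begin{equation}\label{rec}
\beta u_{k+1}=u_k+\beta+M\,\1_{\{k=F'\}},\qquad 0\le k<G.
\end{equation}
Summing over $k$ and using $u_0=Z_0$ and $u_G=Z_1$, we get
\[
(\beta-1)\sum_{k=1}^Gu_k=\beta G+M+Z_0-Z_1.
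\]
So $\sum_{k=1}^G(2u_k-1)$ equals the first two terms in \eqref{block}. If $\sigma=1$, the edges behind the rung are those counted in $S(e_0)$ and the rail through $o_0$. Thus $S(z_{F'})=Z_0+\beta^{F'}M$, and \eqref{kac} gives the last term.

Finally, $S(e_G)-S(e_0)$ counts the rung and all horizontal edges of index $1,\ldots,G$ except the missing one. Therefore
\[
\beta^GZ_1-Z_0=\beta^{F'}+b(\beta^G-1)-\beta^G,
\]
which is \eqref{Zrec}.
\end{proof}

\subsection{The law of large numbers}
\begin{lemma}\label{L2}
Let $\mu=\E[\tau_0]\in[1,\infty]$. For $\PP$-almost all $\CT$ and every $x$, we have $X_t^{(2)}/t\to\E[G_0]/\mu$ almost surely under $\bP_x^\CT$.
\end{lemma}

\begin{proof}
By \eqref{palm}, it is enough to prove this for $\QQ$-almost all $\CT$. For $o_n$ in a block to the right of that of $x$, let $T_n<\infty$ be the hitting time of $o_n$. By the strong Markov property, the times $\tau_n=T_{n+1}-T_n$ are independent given $\CT$, and their laws do not depend on $x$. Realize them by applying their quantile functions to i.i.d.\ uniform variables $U_n$ that are independent of $\CT$. Then $\tau_n=f(\xi_n,\xi_{n-1},\ldots)$ for a fixed measurable $f$, where the
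\begin{equation}\label{xi}
\xi_n=(F_n',F_n,W_{n+1},U_n),\qquad n\in\Z,
\end{equation}
are i.i.d. The ergodic theorem (with truncation if $\mu=\infty$) gives
\[
T_n/n\to\mu\qquad\text{and}\qquad H_n/n\to\E[G_0]\qquad\text{a.s.}
\]
For $T_n\le t<T_{n+1}$, we have
\[
H_n-\tau_n\le X_t^{(2)}<H_{n+1}.
\]
If $\mu<\infty$, then $\tau_n/n\to0$ and the claim follows. If $\mu=\infty$, the upper bound gives $\limsup X_t^{(2)}/t\le0$. By reversibility, $\bP_x^\CT[X_t=y]\le\omega(y)/\omega(x)$, so $\bP_x^\CT[X_t^{(2)}\le-\sqrt t\,]=O(\beta^{-\sqrt t})$. The Borel--Cantelli lemma now gives $\liminf X_t^{(2)}/t\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Under $\QQ$, the sequence $(Z_n)$ is bounded and stationary, and $Z_0,F_0',F_0,\sigma_0$ are independent. Furthermore, $\E[\sigma_0]=1/2$ and $\E[\beta^{-F_0}]=\E[\beta^{-F_0'}]=s_-$. Taking expectations in \eqref{Zrec} yields
\[
(1-s_-^2/\beta)\,(\E[Z_0]-b)=-(1-s_-/\beta),\qquad\text{that is,}\qquad\E[Z_0]=C.
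\]
In \eqref{block}, the difference $Z_0-Z_1$ has mean zero. Hence
\begin{equation}\label{mu}
\mu=\frac{\beta+1}{\beta-1}\big(\E[G_0]+\E[M_0]\big)-\frac12+Cs_-.
\end{equation}
By Lemma~\ref{L2}, the speed exists and equals $v=\E[G_0]/\mu$. If $\beta\ge1/\alpha$, then $\E[\beta^{F_0}]=\infty$, so $\E[M_0]=\infty$ and $v=0$. If $\beta<1/\alpha$, then $\E[\beta^{F_0}]=s_+$ and
\[
\E[M_0]=1+\frac{\beta}{\beta-1}(s_+-s_-)<\infty.
\]
Thus $v>0$, and dividing \eqref{mu} by $\E[G_0]=(1+\alpha)/(1-\alpha)$ gives \eqref{speed}.\qed

\begin{remark}
The geometric distribution was used only to evaluate expectations. The same proof gives the speed whenever the pairs $(F_n',F_n)$ are i.i.d.\ with finite means, even if $F_n'$ and $F_n$ are dependent. In \eqref{mu}, one replaces $Cs_-$ by
\[
\E[\beta^{-F_0'}]\left(b-\frac{1-\E[\beta^{-F_0-1}]}{1-\E[\beta^{-G_0}]}\right).
\]
The speed is positive if and only if $\E[\beta^{F_0}]<\infty$.
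\end{remark}

\section{Central Limit Theorem and Proof of Theorem~\ref{T2}}\label{S3}
Assume that $1<\beta<1/\sqrt\alpha$. We use Gordin's method \cite{Gor} of approximation by a martingale, which becomes explicit thanks to Lemma~\ref{L1}. The passage from hitting times to positions is standard; compare \cite{Gol}.

\subsection{Second moments}
\begin{lemma}\label{L3}
We have $\E[\tau_0^2]<\infty$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be vertices of blocks $i\le0$ and $j\le0$. Given $\CT$, let $g(x,y)$ be the mean number of visits to $y$ before hitting $o_1$, starting from $x$. The net number of crossings of an edge towards $o_1$ is $1$ on the path from $x$ to $o_1$ and $0$ elsewhere. Its mean is the conductance of the edge times the drop of $g(x,\cdot)/\omega(\cdot)$ along it. Therefore
\[
g(x,y)=\omega(y)\sum_e\frac1{\omega(e)},
\]
where $e$ runs through the edges common to the paths from $x$ and from $y$ to $o_1$. All edges on the path from $y$ have index at least $\min(y^{(2)},V_j)\ge y^{(2)}-F_j$. If $i>j$, all edges on the path from $x$ have index at least $H_i\ge y^{(2)}+i-j$. Since $\omega(y)\le3\beta^{y^{(2)}+1}$, we get
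\[
g(x,y)\le K\beta^{F_j-(i-j)^+}\qquad\text{with }K=9\beta^2/(\beta-1).
\]
Block $i$ has $2G_i$ vertices. Counting pairs of times $s\le t<\tau_0$, we obtain
\[
\E^\CT[\tau_0^2]\le2\sum_{x,y}g(o_0,x)\,g(x,y)
\le8K^2\sum_{i,j\le0}\beta^{\min(i,j)}\,G_i\beta^{F_i}\,G_j\beta^{F_j}.
\]
We have $\E[G_0^2\beta^{2F_0}]<\infty$ because $\alpha\beta^2<1$. By the Cauchy--Schwarz inequality, the right hand side has finite mean.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Let the tree have law $\QQ$, and let $\CF_n$ be generated by the variables $\xi_m$, $m\le n$, from \eqref{xi}. Then $Z_n$ is $\CF_{n-1}$-measurable. The variable $Y_n=G_n-v\tau_n$ is $\CF_n$-measurable and has mean zero. By Lemma~\ref{L1}, the conditional means of $Y_n$ and $Z_{n+1}$ given $\CF_{n-1}$ are affine functions of $Z_n$ with constant coefficients. Since $\E[Z_n]=C$, this means that
\[
\E[Y_n\mid\CF_{n-1}]=a(Z_n-C),\qquad \E[Z_{n+1}-C\mid\CF_{n-1}]=\lambda(Z_n-C),
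\]
with a constant $a$ and with $\lambda=s_-^2/\beta<1$. Consequently,
\[
D_n=Y_n+\frac{a}{1-\lambda}(Z_{n+1}-Z_n)
\]
is a stationary ergodic sequence of martingale differences. Its variance $d^2$ is finite by Lemma~\ref{L3}. It is positive because $\tau_0$ is not constant given $\CT$. By the ergodic theorem, almost surely and for all $\varepsilon>0$,
\[
\frac1n\sum_{m=1}^n\E[D_m^2\mid\CF_{m-1}]\to d^2,\qquad
\frac1n\sum_{m=1}^n\E\big[D_m^2\1_{\{|D_m|>\varepsilon\sqrt n\}}\mid\CF_{m-1}\big]\to0.
\]
For square integrable martingale differences, these two conditions imply that $\big(n^{-1/2}\sum_{m=1}^{\lfloor ns\rfloor}D_m\big)_{s\ge0}$ converges in distribution to Brownian motion with variance $d^2$; see \cite[Theorem 3.2]{He}. We apply this conditionally on $\CF_0$. The density in \eqref{palm} is $\CF_0$-measurable and $(Z_n)$ is bounded. Hence the same invariance principle holds under $\bP$ for
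\[
\Sigma_n=\sum_{m=1}^nY_m=H_{n+1}-H_1-v(T_{n+1}-T_1).
\]

For $t\ge T_1$, define $N=N(t)$ by $T_N\le t<T_{N+1}$. Then $N(t)/t\to1/\mu$ almost surely, and
\[
\big|X_t^{(2)}-vt-\Sigma_{N-1}\big|\le|H_1-vT_1|+2\tau_N.
\]
By Lemma~\ref{L3} and the Borel--Cantelli lemma, $\tau_n/\sqrt n\to0$ almost surely, so the right hand side is $o(\sqrt t)$. As Brownian motion is continuous, the invariance principle allows us to replace the random index $N(t)-1$ by $\lfloor t/\mu\rfloor$. This proves the theorem with $\varsigma^2=d^2/\mu$.\qed

\end{document}
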